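\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{property}{Property}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\Db{\mathbf D}
\newcommand\Bc{\mathcal B}
\newcommand\Mc{\mathcal M}
\newcommand\Xc{\mathcal X}
\newcommand\Lt{\mathrm L^2}
\newcommand\e{\mathrm e}
\newcommand\di{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
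\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}

\title[A short proof of delocalization in Landau bands]
{A short proof of dynamical delocalization for random Landau Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Germinet, Klein and
Schenker that a random Landau Hamiltonian with disjoint Landau bands has an
energy of dynamical delocalization in every band. The proof works with local
solutions of the eigenvalue equation, and uses no finite volume operators,
eigenfunction expansions or trace formulas. It also raises the lower bound on
the local transport exponent from $\frac14$ to the diffusive value $\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

This article contains a new proof that each Landau band of a random Landau
Hamiltonian carries nontrivial transport, provided the bands are disjoint. The
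theorem is due to Germinet, Klein and Schenker \cite{GKS1}, who found in each
band an energy $E$ whose local transport exponent satisfies
$\beta(E)\ge\frac14$. Under the same hypotheses we obtain
$\beta(E)\ge\frac12$, using only textbook facts about elliptic equations and
operators on Hilbert space.

The expectation that a Landau band cannot be entirely localized comes from the
theory of the quantum Hall effect \cite{Ha,Ku}. For lattice models, Bellissard,
van Elst and Schulz-Baldes \cite{BES} identified the Hall conductance with a
Fredholm index, which cannot change while a localization length stays bounded.
Aizenman and Graf \cite{AG} obtained this by elementary estimates, building on
Avron, Seiler and Simon \cite{ASS}. These arguments do not by themselves give a
rate of transport.

We know of two proofs of the theorem. The original one \cite{GKS1} shows that
the Hall conductance is constant in intervals of localization by summing over
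localized eigenfunctions. The second \cite{GKS2} shows instead that it is
integer valued and continuous there. In both, the passage to transport rests on
a substantial theory: the bootstrap multiscale analysis \cite{GK1}, the theorem
that slow transport implies its starting hypothesis \cite{GK2}, and the
resulting bounds on eigenfunctions and Fermi projections \cite{GK3}. This theory
needs a finite volume Wegner estimate at all energies, which \cite{GKS1} derives
from \cite{CHK1,CHKR} on tori with integer flux. Later work on related models
\cite{GKM,RM,BOV,PRR} also reaches transport by the method of \cite{GK2}.

We use none of these results. We study one random variable, $\gamma_L(z)$: the
largest norm on a square of side $L$ of a solution of $(H-z)\psi=0$ that is
defined, and has norm one, on the concentric square of side $3L$. It is bounded
by one, involves no boundary condition, and depends only on the potential in the
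larger square. We call $E$ \emph{critical} if $\E\{\gamma_L(E)^2\}$ is
eventually larger than every negative power of $L$. There are three steps.

(1) \emph{A critical energy produces transport.} Cutting off a local solution
and applying the resolvent at $E+i/T$ bounds $\E\{\gamma_L(E)^2\}$ in terms of
the moments at time $T$, up to an error of order $L^2/T+L^{-2}$. We may
therefore take $L$ almost as large as $T^{1/2}$. The error is controlled by a
mean square bound on the \emph{infinite} volume resolvent, which has a short
proof by compactness.

(2) \emph{Near a noncritical energy the resolvent decays.} The same cutoff
inequality, with the independence of two concentric rings, shows that a small
bound $t$ on $\E\{\gamma_L^2\}$ becomes $t^{5/4}$ when $L$ is multiplied by a
fixed factor.

(3) \emph{Every band contains a critical energy.} Otherwise, by (2), the
spectral projection of each short interval would have Fredholm index zero. But
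these indices add up to the index of the band, which is one.

Several of the ideas are borrowed. Writing the resolvent as a time integral, in
order to turn slow transport into a finite scale estimate, is the idea of
\cite{GK2}. The resolvent bound in (1) is not new, since it follows from the
Lipschitz continuity of the integrated density of states \cite{CHK2}. Our proof
of it combines spectral averaging \cite{KS,CH} with the observation of
\cite{CHK1} that unique continuation is needed only for the free operator. Step
(2) is an induction on scales in the tradition of \cite{FS,Sp,DK}, with a fixed
ratio of scales as in \cite{FK}; here it consists of
Lemma~\ref{lemscale} alone. The index in (3) is that of \cite{BES,ASS}, and we
estimate the relevant commutator diagonal by diagonal as in \cite{AG}. What is
new, as far as we know, is the use of $\gamma_L$ to link these ideas directly,
and the exponent $\frac12$.

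Section~\ref{sectresult} describes the model and states the theorem.
Section~\ref{sectmain} deduces the theorem from three estimates. The first two
are proved in Section~\ref{sectlocal} and the third in Section~\ref{sectscale}.

\begin{notation}
$\Lambda_L(x)$ is the open square of side $L$ centered at $x$, and $\chi_{x,L}$
is its indicator function. We abbreviate $\Lambda_L=\Lambda_L(0)$,
$\chi_x=\chi_{x,1}$ and $\la x\ra=(1+|x|^2)^{1/2}$. The symbol $\norm{\cdot}$
stands for the $\Lt$ norm or the operator norm, and $\norm{\cdot}_2$ for the
Hilbert--Schmidt norm. Inner products are linear in the second argument.
$C^\infty_{c,+}(I)$ is the set of nonnegative smooth functions with compact
support in $I$. If $S$ is covered, up to a null set, by the squares
$\Lambda_1(y)$ with $y\in Y\subset\Z^2$, then
$\norm{\chi_SA}^2\le\sum_{y\in Y}\norm{\chi_yA}^2$ for every bounded operator
$A$. We use this inequality and its adjoint without comment.
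\end{notation}

\section{Model and results}\label{sectresult}

The model is that of \cite{GKS1}. Given $B>0$ and $\lambda>0$, let
\begin{equation}
H_\omega=H_B+\lambda V_\omega\quad\text{on }\Lt(\R^2),\qquad
H_B=\Db^2,\quad \Db=-i\nabla-\mathbf A,
\end{equation}
where $\mathbf A(x)=\frac B2(x_2,-x_1)$ and
\begin{equation}
V_\omega=\sum_{j\in\Z^2}\omega_ju_j,\qquad u_j(x)=u(x-j).
\end{equation}
The function $u$ is measurable, with
$u^-\chi_{0,\eps_u}\le u\le u^+\chi_{0,\delta_u}$ for some positive constants
$u^\pm,\eps_u,\delta_u$, and is normalized by $\|\sum_ju_j\|_\infty=1$. The
$\omega_j$ are independent, with a common bounded density $\rho$ supported in
$[-M_1,M_2]$, where $M_1,M_2\ge0$ and $M_1+M_2>0$. Our probability space is the
compact metrizable space $\Omega=[-M_1,M_2]^{\Z^2}$. The shifts
$(\tau_a\omega)_j=\omega_{j-a}$ act ergodically on it, and the magnetic
translations $(U_a\psi)(x)=\e^{i\mathbf A(a)\cdot x}\psi(x-a)$ give the
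covariance relation
\begin{equation}\label{cov}
U_aH_\omega U_a^*=H_{\tau_a\omega},\qquad a\in\Z^2 .
\end{equation}

The spectrum of $H_B$ is the set of Landau levels $B_n=(2n-1)B$, $n\ge1$. Since
$-M_1\le V_\omega\le M_2$, the spectrum of $H_\omega$ lies in the union of the
Landau bands $\Bc_n=[B_n-\lambda M_1,B_n+\lambda M_2]$. We assume the
\emph{disjoint bands condition}
\begin{equation}\label{gap}
\lambda(M_1+M_2)<2B .
\end{equation}
For $p>0$, $\Xc\in C^\infty_{c,+}(\R)$ and $T>0$, transport is measured by the
averaged moment
\begin{equation}\label{moment}
\Mc(p,\Xc,T)=\frac1T\int_0^\infty\e^{-t/T}\,
\E\norm{\la x\ra^{p/2}\e^{-itH_\omega}\Xc(H_\omega)\chi_0}_2^2\,\di t .
\end{equation}

\begin{theorem}\label{thmmain}
Assume \eqref{gap}. Every band $\Bc_n$ contains an energy $E_n$ with the
following property. If $\Xc\in C^\infty_{c,+}(\R)$ equals $1$ on a neighborhood
of $E_n$, $p>0$, and $\alpha<\frac p2-2$, then there is $C_{p,\Xc,\alpha}>0$
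such that
\begin{equation}\label{growth}
\Mc(p,\Xc,T)\ge C_{p,\Xc,\alpha}\,(1+T)^\alpha\qquad\text{for all }T>0 .
\end{equation}
\end{theorem}

The choice $\alpha=\frac p4-6$ gives the bound
$\Mc(p,\Xc,T)\ge C\,T^{p/4-6}$ of \cite[Theorem~2.1]{GKS1}, for all $T>0$ if
$p\ge24$ and for $T\ge1$ if $p<24$. (In the latter case small $T$ has to be
excluded in \cite{GKS1} as well, because $T^{p/4-6}$ diverges at $T=0$.)

The local transport exponents of \cite{GK2} are
\begin{equation*}
\beta(p,E)=\inf_{I\ni E}\ \sup_{\Xc\in C^\infty_{c,+}(I)}\
\liminf_{T\to\infty}\frac{\log_+\Mc(p,\Xc,T)}{p\log T},\qquad
\beta(E)=\sup_{p>0}\beta(p,E),
\end{equation*}
where $I$ runs over open intervals. Theorem~\ref{thmmain} thus implies the
following strengthening of \cite[Theorem~2.2]{GKS1}.

\begin{corollary}
Assume \eqref{gap}. Then $\beta(p,E_n)\ge\frac12-\frac2p$ for all $p>0$, and
$\beta(E_n)\ge\frac12$.
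\end{corollary}

\section{The existence of a critical energy, and transport}\label{sectmain}

From now on $n$ is fixed. We usually omit $\omega$, and write
$R(z)=(H-z)^{-1}$ and $P_I=\chi_I(H)$. Let $K\subset\C$ be the closed disc that
has $\Bc_n$ as a diameter, and let $K'$ be the set of points at distance at most
one from $K$. Constants $C$ may depend on the model, on $n$, and on parameters
fixed in the statement being proved. They do not depend on $\omega$, on
$z\in K'$, or on the squares involved.

By a \emph{solution at $z$ in an open square $\Lambda$} we mean a function
$\psi\in\Lt(\Lambda)$ such that $(H-z)\psi=0$ in $\Lambda$ in the sense of
distributions. No boundary condition is imposed. For $x\in\Z^2$, $L\in\N$ and
$z\in K$ we set
\begin{align}
\gamma_{x,L}(z)&=\sup\bigl\{\norm{\chi_{x,L}\psi};\
\psi\text{ is a solution at $z$ in }\Lambda_{3L}(x),\ \norm\psi\le1\bigr\},\\
\Gamma_L(z)&=\E\bigl\{\gamma_{0,L}(z)^2\bigr\}.
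\end{align}
The variable $\gamma_{x,L}(z)$ takes values in $[0,1]$ and depends only on the
$\omega_j$ with $j\in\Lambda_{3L+\delta_u}(x)$. It is measurable by
Lemma~\ref{lemcompact} below, and by \eqref{cov} its law does not depend on $x$.
An energy $E\in\Bc_n$ is \emph{critical} if
\begin{equation}\label{critical}
\text{for every $\eps>0$,}\quad\Gamma_L(E)\ge L^{-\eps}\quad
\text{for all sufficiently large }L\in\N .
\end{equation}

We need the following three estimates, which are proved in
Sections~\ref{sectlocal} and~\ref{sectscale}.

\begin{property}[\textbf{CI}, cutoff inequality]
Let $1\le L\le r$, $\ell\ge1$ and $S=\Lambda_{r+\ell}\setminus\Lambda_r$. If
$\psi$ is a solution at $z\in K$ in $\Lambda_{r+\ell}$ with $\norm\psi\le1$,
then for all $z'\in\C\setminus\R$,
\begin{equation}\label{CI}
\norm{\chi_{0,L}\psi}\le
\frac C\ell\norm{\chi_{0,L}R(z')\chi_S}\norm{\chi_S\psi}
+|z-z'|\norm{\chi_{0,L}R(z')} .
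\end{equation}
\end{property}

\begin{property}[\textbf{MR}, mean square of the resolvent]
For $L\ge1$ and $z\in K'\setminus\R$,
\begin{equation}\label{MR}
\E\norm{\chi_{0,L}R(z)}^2\le CL^2\abs{\im z}^{-1}.
\end{equation}
\end{property}

\begin{property}[\textbf{DR}, decay of the resolvent]
If $\Bc_n$ contains no critical energy, then for all $N>0$, $a\in\Z^2$ and
$z\in K\setminus\R$,
\begin{equation}\label{DR}
\E\norm{\chi_0R(z)\chi_a}\le C_N\la a\ra^{-N}\abs{\im z}^{-1/2}.
\end{equation}
\end{property}

We first show that any critical energy can serve as $E_n$.

\begin{lemma}\label{lemtransport}
Let $E$ be critical and let $\Xc\in C^\infty_{c,+}(\R)$ equal $1$ near $E$. Then
\eqref{growth} holds for all $p>0$ and $\alpha<\frac p2-2$.
\end{lemma}

\begin{proof}
Let $T\ge1$, $z'=E+i/T$, $L\in\N$ and $S=\Lambda_{3L}\setminus\Lambda_{2L}$. The
formula $R(z')=i\int_0^\infty\e^{itz'}\e^{-itH}\di t$ and the Cauchy--Schwarz
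inequality give
\begin{equation*}
\E\norm{\la x\ra^{p/2}R(z')\Xc(H)\chi_0}^2\le T^2\Mc(p,\Xc,T).
\end{equation*}
The set $S$ is covered by $CL^2$ unit squares whose centers lie in $\Z^2$, at
distance at least $L/2$ from $\Lambda_L$. Hence, by covariance,
\begin{equation*}
\E\norm{\chi_{0,L}R(z')\Xc(H)\chi_S}^2\le CL^{2-p}\,T^2\Mc(p,\Xc,T).
\end{equation*}
Also $\norm{R(z')(1-\Xc(H))}\le C$, because $\Xc=1$ near $E$. We apply (CI) with
$z=E$, $r=2L$ and $\ell=L$, take the supremum over $\psi$, square, and use (MR)
for the last term. The result is
\begin{equation}\label{key}
\Gamma_L(E)\le C\left(L^{-p}\,T^2\Mc(p,\Xc,T)+L^{-2}+L^2T^{-1}\right).
\end{equation}

Now let $0<\delta<\frac14$ and $L=\lceil T^{1/2-\delta}\rceil$. The last two
terms in \eqref{key} are $O(T^{-2\delta})$, whereas
$\Gamma_L(E)\ge T^{-\delta}$ for all large $T$ by \eqref{critical}. Thus, for
some $c>0$,
\begin{equation}\label{largeT}
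\Mc(p,\Xc,T)\ge c\,T^{\frac p2-2-(p+1)\delta}\qquad\text{for all large }T .
\end{equation}
For small $\delta$ the exponent exceeds $\alpha$. For the remaining $T$ we use
$\Mc(p,\Xc,T)\ge\E\norm{\Xc(H)\chi_0}_2^2$. This expectation is positive, since
otherwise $\Mc(p,\Xc,T)$ would vanish for all $T$, contrary to \eqref{largeT}.
\end{proof}

To find a critical energy we use an index. Let $\Phi$ be the unitary operator of
multiplication by $\Phi(x)=(x_1+ix_2)/|x|$. We call an orthogonal projection $P$
\emph{admissible} if $[P,\Phi]$ is compact. Then $P\Phi P$ is a Fredholm
operator on $\Ran P$, with inverse $P\Phi^*P$ modulo compact operators, and we
denote its index by $\ind P$. It has three standard properties.
\begin{enumerate}
\item[(a)] $\ind P$ is constant along norm continuous paths of admissible
projections, because it is the index of $P\Phi P+1-P$ on $\Lt(\R^2)$.
\item[(b)] If $P$ and $Q$ are admissible and $PQ=0$, then
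$\ind(P+Q)=\ind P+\ind Q$, because $P\Phi Q$ and $Q\Phi P$ are compact.
\item[(c)] If $\norm{[P,\Phi]}<1$, then $\ind P=0$, because $P\Phi P$ and its
adjoint are bounded below on $\Ran P$ by $1-\norm{[P,\Phi]}$.
\end{enumerate}
We also note that $\Db R(z)$ is bounded for $z\notin\sigma(H)$. Therefore, by
Rellich's theorem, if $w$ is a bounded function that tends to zero at infinity
and $I$ is a bounded interval, then
\begin{equation}\label{loccomp}
wR(z),\quad R(z)w\quad\text{and}\quad wP_I\quad\text{are compact}.
\end{equation}

The next lemma is known (cf.\ \cite{ASS,BES}). We include its proof.

\begin{lemma}\label{lemband}
For every $\omega\in\Omega$, the projection $P_{\Bc_n}$ is admissible and
$\ind P_{\Bc_n}=1$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a smooth function that equals $\Phi$ outside the unit disc. Then
$\Phi-\Psi$, $\nabla\Psi$ and $\Delta\Psi$ tend to zero at infinity, and
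\begin{equation*}
[R(z),\Psi]=R(z)\,(2i\nabla\Psi\cdot\Db+\Delta\Psi)\,R(z).
\end{equation*}
So $[R(z),\Phi]$ is compact by \eqref{loccomp}. By \eqref{gap} there is a circle
that separates $\Bc_n$ from the other bands. Integrating over it the resolvent
of $H_{s\omega}$, $0\le s\le1$, we see that $\chi_{\Bc_n}(H_{s\omega})$ is a
norm continuous path of admissible projections. By (a) it suffices to treat
$s=0$, that is, the projection $\Pi$ onto the $n$-th Landau level.

In polar coordinates $\Phi=\e^{i\vartheta}$ and
$H_B=-\Delta+\frac14B^2|x|^2-iB\partial_\vartheta$. On the sector of angular
momentum $m\in\Z$, the harmonic oscillator $-\Delta+\frac14B^2|x|^2$ has the
simple eigenvalues $B(2k+|m|+1)$, $k=0,1,\dots$, and the last term adds $Bm$.
Hence $\Ran\Pi$ has an orthonormal basis $\{e_m\}_{m\le n-1}$, with $e_m$ of
angular momentum $m$. It follows that $\Pi\Phi e_{n-1}=0$ and that
$\Pi\Phi e_m=w_me_{m+1}$ for $m<n-1$, with some $w_m\in\C$. The kernel of
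$\Pi\Phi\Pi$ in $\Ran\Pi$ is spanned by $e_{n-1}$ and the $e_m$ with $w_m=0$.
The kernel of its adjoint is spanned by the $e_{m+1}$ with $w_m=0$. Both are
finite dimensional, so the index is $1$.
\end{proof}

\begin{lemma}\label{lemzero}
If $\Bc_n$ contains no critical energy, then $\ind P_{\Bc_n}=0$ almost surely.
\end{lemma}

\begin{proof}
A given $E\in\Bc_n$ is almost surely not an eigenvalue. Indeed,
$\norm{\chi_xP_{\{E\}}}\le\eta\norm{\chi_xR(E+i\eta)}$, and by (MR) the right
side tends to zero in mean square as $\eta\downarrow0$.

Let $I\subset\Bc_n$ be a closed interval, and let $\mathcal C\subset K$ be the
circle with diameter $I$. If the endpoints of $I$ are not eigenvalues, the
spectral theorem gives $P_I=-\frac1{2\pi i}\oint_{\mathcal C}R(z)\,\di z$, as a
strong principal value at the two real points of $\mathcal C$. Since
$\oint_{\mathcal C}\abs{\im z}^{-1/2}|\di z|=C|I|^{1/2}$, (DR) and covariance
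yield
\begin{equation}\label{Pdecay}
\E\norm{\chi_xP_I\chi_{x+a}}^3\le\E\norm{\chi_xP_I\chi_{x+a}}
\le C|I|^{1/2}\la a\ra^{-12},\qquad x,a\in\Z^2,
\end{equation}
with $C$ independent of $I$.

On $\Lambda_1(x)\cup\Lambda_1(x+a)$ the function $\Phi$ differs from a constant
by at most $C\la a\ra/\la x\ra$. Thus the blocks
$F_{x,a}=\chi_x[P_I,\Phi]\chi_{x+a}$, which are compact by \eqref{loccomp},
satisfy
\begin{equation*}
\norm{F_{x,a}}\le C\la a\ra\la x\ra^{-1}\norm{\chi_xP_I\chi_{x+a}} .
\end{equation*}
Put $s_a=(\sum_x\norm{F_{x,a}}^3)^{1/3}$. Since $\la x\ra^{-3}$ is summable over
$\Z^2$, \eqref{Pdecay} and Jensen's inequality give
\begin{equation}\label{sa}
\E\sum_as_a\le C|I|^{1/6}\sum_a\la a\ra^{-3}\le C|I|^{1/6}.
\end{equation}
For fixed $a$ the blocks $F_{x,a}$ have mutually orthogonal initial spaces and
mutually orthogonal ranges. So $\sum_xF_{x,a}$ has norm
$\sup_x\norm{F_{x,a}}\le s_a$, and is compact if $s_a<\infty$. Summing over $a$,
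we conclude from \eqref{sa} that $P_I$ is almost surely admissible and that
$\E\norm{[P_I,\Phi]}\le C|I|^{1/6}$.

If $|I|$ is small enough, the event $\norm{[P_I,\Phi]}<1$ therefore has positive
probability. By ergodicity, almost every $\omega$ has a translate $\tau_a\omega$
in this event. But the index is the same at $\omega$ and at $\tau_a\omega$: by
\eqref{cov} the translation amounts to replacing $\Phi$ by $\Phi(\cdot+a)$, and
$(\Phi(\cdot+a)-\Phi)P_I$ is compact by \eqref{loccomp}. Hence $\ind P_I=0$
almost surely, by (c). It remains to cut $\Bc_n$ into finitely many such
intervals and apply (b).
\end{proof}

Lemmas~\ref{lemband} and~\ref{lemzero} show that $\Bc_n$ contains a critical
energy $E_n$, and Lemma~\ref{lemtransport} then gives Theorem~\ref{thmmain}.

\section{The local estimates}\label{sectlocal}

In this section we prove (CI) and (MR). We use two classical facts about an open
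set $\mathcal O\subset\R^2$ (see \cite{Ho}). If $\psi$ and $H_B\psi$ are in
$\Lt(\mathcal O)$, then $\psi\in\mathrm H^2_{\mathrm{loc}}(\mathcal O)$. If
$(H_B-z)\psi=0$ in $\mathcal O$, then $\psi$ is real analytic there, since $H_B$
is elliptic with analytic coefficients. In the first case, for
$\theta\in C_c^\infty(\mathcal O)$ with $0\le\theta\le1$ and for $z\in K'$,
integration by parts gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\begin{split}
\norm{\Db(\theta\psi)}^2
&=\re\la\theta^2\psi,H_B\psi\ra+\norm{\psi\nabla\theta}^2\\
&\le C\bigl(1+\norm{\nabla\theta}_\infty^2\bigr)\norm{\chi_{\mathcal O}\psi}^2
+\norm{\chi_{\mathcal O}(H-z)\psi}^2 .
\end{split}
\end{equation}

\begin{proof}[Proof of \textup{(CI)}]
Choose a smooth function $0\le\phi\le1$ that equals $1$ on $\Lambda_{r+\ell/3}$,
vanishes outside $\Lambda_{r+2\ell/3}$, and satisfies
$|\nabla\phi|+|\Delta\phi|\le C/\ell$. Then $\phi\psi$ is a compactly supported
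$\mathrm H^2$ function, so it is in the domain of $H$, and
\begin{equation*}
f:=(H-z)\phi\psi=-2i\nabla\phi\cdot\Db\psi-(\Delta\phi)\psi
\end{equation*}
is supported in $S$. We use \eqref{cacc} in the interior of $S$, with $\theta=1$
near $\supp\nabla\phi$ and $|\nabla\theta|\le C$, to get
$\norm f\le C\ell^{-1}\norm{\chi_S\psi}$. Now \eqref{CI} follows on multiplying
the identity $\phi\psi=R(z')f+(z-z')R(z')\phi\psi$ by $\chi_{0,L}$.
\end{proof}

\begin{lemma}\label{lemcompact}
Let $L\in\N$.
\begin{enumerate}
\item[(i)] Suppose that $(\omega^{(k)},z_k)\to(\omega,z)$ in $\Omega\times K'$,
that $\psi_k$ is bounded in $\Lt(\Lambda_{3L})$, and that
$(H_{\omega^{(k)}}-z_k)\psi_k\to0$ in $\Lt(\Lambda_{3L})$. Then a subsequence of
$\psi_k$ converges, weakly in $\Lt(\Lambda_{3L})$ and in norm in
$\Lt(\Lambda_L)$, to a solution of $(H_\omega-z)\psi=0$ in $\Lambda_{3L}$.
\item[(ii)] $\gamma_{0,L}$ is upper semicontinuous on $\Omega\times K$, and
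$\Gamma_L$ is upper semicontinuous on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cacc}, $\psi_k$ is bounded in $\mathrm H^1(\Lambda_L)$, so weak
compactness and Rellich's theorem provide the subsequence. The equation passes
to the limit because $V_{\omega^{(k)}}\to V_\omega$ uniformly on $\Lambda_{3L}$.
This proves (i). Applying (i) to solutions that nearly attain the supremum
defining $\gamma_{0,L}$ gives the first claim in (ii). The second then follows
from Fatou's lemma for $1-\gamma_{0,L}^2$.
\end{proof}

\begin{proof}[Proof of \textup{(MR)}]
By covariance it suffices to take $L=1$. Let $g_1,g_2,\dots$ be an enumeration
of the functions $u_j^{1/2}\varphi$, where $j\in\Z^2$ and $\varphi$ runs through
an orthonormal basis of $\Lt(\Lambda_3)\subset\Lt(\R^2)$.

\emph{Step 1: spectral averaging.} Each such function $g=u_j^{1/2}\varphi$
satisfies
\begin{equation}\label{average}
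\E\norm{R(z)g}^2\le C\abs{\im z}^{-1}.
\end{equation}
To see this we may assume $\im z>0$, since $\norm{R(z)g}=\norm{R(\bar z)g}$. Fix
all the variables except $\omega_j$, and replace $\omega_j$ by a complex number
$s$ with $\im s\le0$. The imaginary part of $H-z$ is then at most $-\im z$. So
$v=(H-z)^{-1}g$ and $h(s)=\la g,v\ra$ are bounded and analytic on the closed
lower half-plane, and
\begin{equation*}
\im h(s)=\im z\,\norm v^2+\lambda\abs{\im s}\,\|u_j^{1/2}v\|^2,\qquad
|h(s)|\le\|u_j^{1/2}v\| .
\end{equation*}
At $s=-i$ these relations give $\lambda|h|^2\le|h|$, that is,
$|h(-i)|\le1/\lambda$. By Poisson's formula,
\begin{equation*}
\im z\int_\R\frac{\norm v^2}{1+s^2}\,\di s
=\int_\R\frac{\im h(s)}{1+s^2}\,\di s=\pi\im h(-i)\le\frac\pi\lambda .
\end{equation*}
Since $\rho(s)\le C(1+s^2)^{-1}$, this proves \eqref{average}.

\emph{Step 2: finitely many $g_l$ suffice.} There is $k\in\N$ such that
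\begin{equation}\label{observe}
\norm{\chi_0\psi}\le\tfrac16\norm{\chi_{0,3}\psi}+k\norm{(H_\omega-z)\psi}
+k\sum_{l=1}^k\abs{\la g_l,\psi\ra}
\end{equation}
for all $\omega\in\Omega$, $z\in K'$ and $\psi$ in the domain of $H_B$. If not,
for each $k$ there is a counterexample $(\omega^{(k)},z_k,\psi_k)$ with
$\norm{\chi_0\psi_k}=1$. Then $\norm{\chi_{0,3}\psi_k}\le6$,
$(H_{\omega^{(k)}}-z_k)\psi_k\to0$, and $\la g_l,\psi_k\ra\to0$ for every $l$.
Since $\Omega\times K'$ is compact, Lemma~\ref{lemcompact}(i) produces $\omega$,
$z$ and a solution of $(H_\omega-z)\psi=0$ in $\Lambda_3$ that has
$\norm{\chi_0\psi}=1$ and is orthogonal to every $g_l$. Thus $u_j\psi=0$ for all
$j$. In particular $V_\omega\psi=0$, so $(H_B-z)\psi=0$ and $\psi$ is real
analytic in $\Lambda_3$. But $u_0\psi=0$ means that $\psi$ vanishes near the
origin. Hence $\psi=0$, a contradiction.

\emph{Step 3: averaging.} Apply \eqref{observe} to $\psi=R(z)f$ with
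$\norm f\le1$. This gives
\begin{equation*}
\norm{\chi_0R(z)}\le\tfrac16\norm{\chi_{0,3}R(z)}+k
+k\sum_{l=1}^k\norm{R(\bar z)g_l}.
\end{equation*}
Let $Y=(\E\norm{\chi_0R(z)}^2)^{1/2}$, which is finite for $z\notin\R$. By
covariance $\E\norm{\chi_{0,3}R(z)}^2\le9Y^2$. Taking norms in $\Lt(\Omega,\P)$
and using \eqref{average}, we get $Y\le\frac12Y+k+C\abs{\im z}^{-1/2}$. As $K'$
is bounded, \eqref{MR} follows.
\end{proof}

\section{The change of scale}\label{sectscale}

It remains to prove (DR).

\begin{lemma}\label{lemscale}
For every $\eps>0$ there are integers $\kappa\ge2$ and $L_*$ such that, for
$z\in K$, integers $L\ge L_*$, and $0<t\le L^{-\eps}$,
\begin{equation}
\Gamma_L(z)\le t\quad\Longrightarrow\quad\Gamma_{\kappa L}(z)\le t^{5/4}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $m\ge12+16/\eps$, and set $\kappa=9m$ and $q=t^{1/8}$. Constants
in this proof may depend on $m$. We take $L\ge\delta_u$.

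Call $y\in\Z^2$ \emph{good} if $\gamma_{Ly,L}(z)\le q$. By Chebyshev's
inequality this fails with probability at most $t/q^2=q^6$. For
$j\in\{5m,10m\}$, let $A_j$ be the event that all sites of the ring
$j-m<|y|_\infty<j+m$ are good. Whether $y$ is good depends only on the variables
indexed by $\Lambda_{4L}(Ly)$, and the two rings are at distance greater than
$4$. So the two events are independent, and
\begin{equation}\label{rings}
\P\{\text{neither $A_{5m}$ nor $A_{10m}$ occurs}\}\le Cq^{12}.
\end{equation}

Suppose that $A_j$ occurs. Let $\psi$ be a solution at $z$ in
$\Lambda_{3\kappa L}$ with $\norm\psi\le1$, and put
$b_y=\norm{\chi_{Ly,L}\psi}\le1$. For $y$ in the ring we have
$\Lambda_{3L}(Ly)\subset\Lambda_{(22m+1)L}\subset\Lambda_{3\kappa L}$, and hence
\begin{equation*}
b_y\le q\norm{\chi_{Ly,3L}\psi}\le3q\max_{|y'-y|_\infty\le1}b_{y'} .
\end{equation*}
Starting from a site with $|y|_\infty=j$ we can use this $m$ times, so
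$b_y\le(3q)^m$. The $8j$ squares $\Lambda_L(Ly)$ with $|y|_\infty=j$ tile
$S=\Lambda_{(2j+1)L}\setminus\Lambda_{(2j-1)L}$. Therefore
$\norm{\chi_S\psi}\le Cq^m$.

Let $z'=z\pm iq^m\in K'$, with the sign chosen so that $\abs{\im z'}\ge q^m$. We
apply (CI) with $\kappa L$ in place of $L$, $r=(2j-1)L\ge\kappa L$ and
$\ell=2L$, and obtain
\begin{equation*}
\gamma_{0,\kappa L}(z)\le Cq^m\norm{\chi_{0,\kappa L}R(z')}
\qquad\text{on }A_{5m}\cup A_{10m}.
\end{equation*}
Elsewhere $\gamma_{0,\kappa L}(z)\le1$. Since $L^2\le q^{-16/\eps}$, it follows
from \eqref{rings} and (MR) that
\begin{equation*}
\Gamma_{\kappa L}(z)\le C\bigl(q^{12}+L^2q^m\bigr)\le2Cq^{12}=2Ct^{3/2}.
\end{equation*}
This is at most $t^{5/4}$ as soon as $2CL^{-\eps/4}\le1$.
\end{proof}

\begin{proof}[Proof of \textup{(DR)}]
Since $K$ is compact, it is enough to prove \eqref{DR} for $z$ near a given
$z_0\in K$. There is $\eps>0$ such that $\Gamma_L(z_0)<L^{-\eps}$ for infinitely
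many $L$. For real $z_0$ this is the hypothesis. For nonreal $z_0$ it holds
because (CI), with $z'=z=z_0$, $r=L$ and $\ell=2L$, gives
$\gamma_{0,L}(z_0)\le C(L\abs{\im z_0})^{-1}$.

Take $\kappa$ and $L_*$ from Lemma~\ref{lemscale}, and pick
$L_0\ge\max\{L_*,\kappa^4\}$ with $\Gamma_{L_0}(z_0)<t_0:=L_0^{-\eps}$. By
Lemma~\ref{lemcompact}(ii), $\Gamma_{L_0}(z)<t_0$ for all $z\in K$ near $z_0$.
Set $L_k=\kappa^kL_0$ and $t_k=t_0^{(5/4)^k}$. Since $L_k^{5/4}\ge L_{k+1}$, we
have $t_k\le L_k^{-\eps}$ for all $k$. So Lemma~\ref{lemscale} gives
$\Gamma_{L_k}(z)\le t_k$ for all $k$ and all these $z$.

If $|a|_\infty<2L_0$, then \eqref{DR} follows from (MR). Otherwise choose $k$
with $2L_k\le|a|_\infty<2L_{k+1}$. For every $f\in\Lt(\R^2)$ the function
$R(z)\chi_af$ restricts to a solution at $z$ in $\Lambda_{3L_k}$. Hence
$\norm{\chi_0R(z)\chi_a}\le\gamma_{0,L_k}(z)\norm{\chi_{0,3L_k}R(z)}$, and by
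the Cauchy--Schwarz inequality and (MR),
\begin{equation*}
\E\norm{\chi_0R(z)\chi_a}\le C\,t_k^{1/2}L_k\abs{\im z}^{-1/2}.
\end{equation*}
This implies \eqref{DR}, because $t_k$ decays faster than any power of $L_k$.
\end{proof}

\end{document}
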